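\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\newcommand{\leb}{\operatorname{Leb}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cc}{\mathcal C}
\newcommand{\cp}{\mathcal P}

\newtheorem{theorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{Definition}[Proposition]{Definition}

\title[A short construction of Gibbs-Markov-Young structures]
{A short construction of Gibbs-Markov-Young structures for expanding
absolutely continuous measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alves, Dias and Luzzatto proved, for a large class of maps in any dimension,
that a Gibbs-Markov-Young structure exists exactly when there is an ergodic
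absolutely continuous invariant probability with positive Lyapunov exponents.
We give a short proof. It follows the first return scheme of Dobbs and of
Capett-Figueras and S\'anchez-Salas, but uses neither Lyapunov charts nor
conditional measures, and it induces on a round ball. For $C^2$ maps it needs no
assumption on the critical set. An example shows that, for maps with
singularities, an integrability hypothesis left implicit in one of the original
statements is necessary.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background and definitions}

Young \cite{Y1,Y2} showed that many statistical properties of a dynamical system
can be read from an induced map with full expanding branches, bounded distortion
and integrable inducing time. It is natural to ask which systems have such a
map. In the expanding case, with volume as the reference measure, the answer was
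given by Alves, Dias and Luzzatto \cite{ADL}: under mild regularity assumptions,
they are the systems that preserve an absolutely continuous probability with
positive Lyapunov exponents. The purpose of this paper is to prove their theorem
by a short and elementary argument.

Throughout, $M$ is a compact Riemannian manifold without boundary, of dimension
$d\ge1$, $\leb$ is its normalized volume, and $f:M\to M$ is a Borel map. An
\emph{acip} is an $f$-invariant probability that is absolutely continuous with
respect to $\leb$.

\begin{Definition}\label{d.gmy}
Let $\Delta\subset M$ be an open ball and $\cp$ a family of disjoint open
subsets of $\Delta$ that covers it up to a Lebesgue null set. Let $R$ be a
positive integer valued function, constant on each $U\in\cp$. The map $F=f^R$ is
a \emph{Gibbs-Markov-Young (GMY) induced map} if it sends each $U\in\cp$
diffeomorphically onto $\Delta$, and there are $\kappa<1$ and $K>0$ such that,
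for all $U\in\cp$ and $x,y\in U$,
\[
\|DF(x)^{-1}\|<\kappa
\qquad\text{and}\qquad
\log\left|\frac{\det DF(x)}{\det DF(y)}\right|\le K\dist(F(x),F(y)).
\]
If moreover $\int_\Delta R\,d\leb<\infty$, we say that $f$ has a \emph{GMY
structure}.
\end{Definition}

\begin{Definition}
An invariant probability $\mu$ is \emph{expanding} if, for $\mu$-almost every $x$,
\begin{equation}\label{e.exp}
\limsup_{n\to\infty}\frac1n\log\|Df^n(x)v\|>0
\quad\text{for all } v\in T_xM\setminus\{0\}.
\end{equation}
It is \emph{regularly expanding} if also $\log\|Df^{-1}\|\in L^1(\mu)$, where
$Df^{-1}$ stands for $x\mapsto Df(x)^{-1}$.
\end{Definition}

\subsection{Expanding measures and GMY structures}

We number the theorems as in \cite{ADL} and begin with smooth maps.

\begin{theorem}\label{t.1}
A $C^2$ local diffeomorphism of $M$ has a GMY structure if and only if it has an
ergodic expanding acip.
\end{theorem}

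\begin{theorem}\label{t.2}
The same equivalence holds for every $C^2$ map $f:M\to M$.
\end{theorem}

In \cite{ADL} Theorem~\ref{t.2} is stated for maps with a non-degenerate
critical set. We shall need such a condition only when $f$ fails to be smooth.

\begin{Definition}
Suppose that $f$ is a $C^2$ local diffeomorphism outside a closed set $\cc$ with
$\leb(\cc)=0$, and let $\cc_n=\bigcup_{0\le i<n}f^{-i}(\cc)$. We call $\cc$ a
\emph{non-degenerate critical/singular set} if for each $n\ge1$ there are $B>1$
and $\beta>0$ such that, whenever $x\notin\cc_n$ and
$\dist(x,y)<\dist(x,\cc_n)/2$,
\begin{enumerate}
\item[(C1$''$)] $B^{-1}\dist(x,\cc_n)^{\beta}\le\|Df^n(x)^{-1}\|^{-1}
\le\|Df^n(x)\|\le B\dist(x,\cc_n)^{-\beta}$;
\item[(C2)] $\bigl|\log\|Df^n(x)^{-1}\|-\log\|Df^n(y)^{-1}\|\bigr|
\le B\dist(x,y)\dist(x,\cc_n)^{-\beta}$;
\item[(C3)] $\bigl|\log|\det Df^n(x)|-\log|\det Df^n(y)|\bigr|
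\le B\dist(x,y)\dist(x,\cc_n)^{-\beta}$.
\end{enumerate}
We call it a \emph{non-degenerate singular set} if (C2) and (C3) hold and, in
place of (C1$''$), for some $\beta'>0$ depending on $n$,
\begin{enumerate}
\item[(C1$'$)] $B^{-1}\dist(x,\cc_n)^{-\beta'}\le\|Df^n(x)\|
\le B\dist(x,\cc_n)^{-\beta}$.
\end{enumerate}
\end{Definition}

Here $\cc_n$ is the exceptional set of $f^n$. In \cite{ADL} the union runs up to
$i=n$; our proofs of the theorems apply unchanged with that convention.

\begin{theorem}\label{t.3}
Let $f$ have a non-degenerate singular set. If $f$ has a GMY structure, then it
has an ergodic expanding acip. If $f$ has an ergodic regularly expanding acip
$\mu$ with $\log\|Df\|\in L^1(\mu)$, then it has a GMY structure.
\end{theorem}

The hypothesis $\log\|Df\|\in L^1(\mu)$, which is automatic when $d=1$, does not
appear in the statement of \cite[Theorem~3]{ADL}. It is used, however, in
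Remark~2.6 of that paper, where Theorem~3 is reduced to Theorem~4. We show in
Section~\ref{s.example} that the statement is false without it.

The next theorem is the most general one in \cite{ADL}.

\begin{theorem}\label{t.4}
Let $f$ have a non-degenerate critical/singular set. If $f$ has a GMY structure,
then it has an ergodic expanding acip. If $f$ has an ergodic regularly expanding
acip $\mu$ with $\log\dist(\cdot,\cc_n)\in L^1(\mu)$ for all $n\ge1$, then it
has a GMY structure.
\end{theorem}

\subsection{Liftability}

Let $F=f^R$ be a GMY induced map and $\nu$ an $F$-invariant probability with
$\int R\,d\nu<\infty$. The \emph{projection} of $\nu$ is the $f$-invariant
probability
\begin{equation}\label{e.lift}
\frac{1}{\int R\,d\nu}\sum_{j\ge0}f^j_*\bigl(\nu|\{R>j\}\bigr).
\end{equation}
Measures of this form are called \emph{liftable}.

\begin{theorem}\label{t.5}
Every acip satisfying the hypotheses of one of Theorems~\ref{t.1}--\ref{t.4} is
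liftable.
\end{theorem}

\subsection{From a GMY structure to an expanding acip}\label{s.easy}

This is the easy implication, and we argue as in \cite{ADL}. A GMY induced map
has an ergodic invariant probability $\nu$ whose density on $\Delta$ is bounded
away from $0$ and $\infty$; see \cite{Y1} or \cite[Theorem~3.13]{Al20}. So
$\int R\,d\nu<\infty$, and $\nu$ has a projection $\mu$. If $f^{-1}(A)=A$, then
$A\cap\Delta$ is $F$-invariant and $\mu(A)=\nu(A)\in\{0,1\}$. Thus $\mu$ is
ergodic.

The map $f^j$ is a local diffeomorphism near almost every point of $\{R>j\}$.
For $C^2$ maps this follows from the chain rule, and otherwise from
$\leb(\cc)=0$. Hence $\mu$ is an acip. Finally, write $F^k=f^{R_k}$. For
$\nu$-almost every $x$ we have $R_k(x)/k\to\int R\,d\nu$ and
$\|DF^k(x)v\|\ge\kappa^{-k}\|v\|$ for all $v$, which gives \eqref{e.exp}. This
property passes from $x$ to $f^j(x)$ when $Df^j(x)$ is invertible, so it holds
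$\mu$-almost everywhere.

\subsection{Earlier proofs and overview of the paper}

It remains to construct a GMY structure from a measure. The construction in
\cite{ADL} uses hyperbolic times to find a ball in the support of the measure,
selects the partition by an inductive algorithm, estimates the volume of the
rejected candidates, and obtains integrability by comparing frequencies of
times. Pinheiro \cite{Pi11} avoids overlaps between candidates by carving a
nested set out of a ball, and then applies a general lifting criterion.

The closest proofs to ours are those of Dobbs \cite{Do12,Do14}, in complex and
real dimension one, and of Capett-Figueras and S\'anchez-Salas \cite{CS}. The
latter extend Dobbs's method to any dimension and reprove Theorems~2 and~3 of
\cite{ADL} under somewhat different hypotheses, which do not include (C2). The
overall plan is theirs. One finds a set of backward orbits along which the
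pullbacks of a domain never cut its boundary, projects the first return map to
this set, and applies Kac's lemma. Bruin \cite{Br} had used first returns in a
Markov extension in the same way, and the choice of a generic boundary goes back
to Ledrappier \cite{Le}. Our contribution is to replace each of the three
substantial steps of this plan by a short argument.

\begin{enumerate}
\item \emph{Inverse branches} (Section~\ref{s.branches}). In \cite{CS} these
come from Pesin's reduction theorem, Lyapunov charts and tempered functions. We
apply the maximal ergodic theorem to a high iterate of $f$. This gives
contraction by $8^{-n}$ with no multiplicative constant, so that the estimates
survive composition of branches.
\item \emph{The boundary} (Section~\ref{s.ball}). In \cite{Do12} a generic
radius protects the boundary only from pullbacks of high order. Low orders need
a further argument involving periodic points, after which the ball is replaced
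by one of its preimages. With contraction $8^{-n}$, one geometric series handles
all orders, and the domain remains a ball, as Definition~\ref{d.gmy} requires.
\item \emph{Passage to volume} (Section~\ref{s.markov}). In \cite{CS} the
projected measure is compared with volume through a Pesin partition and its
conditional measures. We average its density over cylinders. One inequality then
shows both that the partition covers the ball and that the inducing time is
Lebesgue integrable.
\end{enumerate}

Some smaller ideas are also borrowed. The orbits selected in (1) are a backward
version of hyperbolic times \cite{Al00,ABV}. Passing to an iterate to make
pullbacks summably small is done in \cite{Pi11}. The first two items of
Lemma~\ref{l.rules} correspond to Pinheiro's notion of coherence \cite{Pi18},
and the averaging in (3) is a familiar device for maps with bounded distortion.

Sections~\ref{s.branches}--\ref{s.markov} contain the whole construction. From
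ergodic theory they use only the natural extension, the theorems of Oseledets
and Kingman, the maximal ergodic theorem and Kac's lemma.
Section~\ref{s.example} is not needed for the proofs of the theorems.

\section{Backward contraction and slow recurrence}\label{s.branches}

From now until the end of Section~\ref{s.markov}, $\mu$ is an ergodic expanding
acip satisfying the hypotheses of Theorem~\ref{t.2}, \ref{t.3} or~\ref{t.4}.
Theorem~\ref{t.1} is a special case of Theorem~\ref{t.2}.

Given $N\ge1$, write $g=f^N$ and $J=|\det Dg|$. Let $\Omega$ be the open set of
points near which $g$ is a $C^2$ local diffeomorphism. The natural extension of
$(g,\mu)$ is the space $\hat M$ of sequences $\hat x=(x_n)_{n\in\mathbb Z}$ with
$x_{n+1}=g(x_n)$. It carries the shift $T$, given by $(T\hat x)_n=x_{n+1}$, and
a $T$-invariant probability $\hat\mu$ under which each $x_n$ has distribution
$\mu$. We never need $\hat\mu$ to be ergodic.

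\begin{Proposition}\label{p.branches}
There are $N\ge1$, $\delta>0$ and $Z\subset\hat M$ with $\hat\mu(Z)>0$ such
that, for each $\hat x\in Z$, there are $C^2$ maps $\phi_n:B(x_0,\delta)\to M$
with $\phi_0=\id$, $\phi_n(x_0)=x_{-n}$ and, for all $n\ge1$:
\begin{enumerate}
\item[(a)] $\phi_n$ takes values in $\Omega$, and $g\circ\phi_n=\phi_{n-1}$;
\item[(b)] $\phi_n$ is $8^{-n}$-Lipschitz, and $\log J\circ\phi_n$ is
$4^{-n}\delta^{-1}$-Lipschitz.
\end{enumerate}
\end{Proposition}

The differences between the three theorems are confined to the following lemma.

\begin{Lemma}\label{l.radius}
The functions $\log\|Df\|$ and $\log\|Df^{-1}\|$ belong to $L^1(\mu)$. Moreover,
for each $N$ there is $s:M\to[0,1]$ with $\log s\in L^1(\mu)$ such that, whenever
$s(x)>0$, the ball $B(x,s(x))$ lies in $\Omega$ and both $\log\|Dg^{-1}\|$ and
$\log J$ are $1/s(x)$-Lipschitz on it.
\end{Lemma}

\begin{proof}
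Consider first Theorems~\ref{t.3} and~\ref{t.4}. In Theorem~\ref{t.4}, the
integrability of $\log\|Df\|$ follows from (C1$''$). In Theorem~\ref{t.3}, that
of $\log\dist(\cdot,\cc_N)$ follows from (C1$'$) and the chain rule. The other
integrability properties are assumed. Put
\[
\rho=\min\{1,\dist(x,\cc_N)\},\qquad s(x)=B^{-1}(\rho/5)^{1+\beta}.
\]
Any $y,z\in B(x,s(x))$ satisfy $\dist(y,z)<2\rho/5<\dist(y,\cc_N)/2$. So (C2)
and (C3) give the Lipschitz constant $B(4\rho/5)^{-\beta}\le1/s(x)$.

Now let $f$ be $C^2$ on $M$. We recall why $\log|\det Df|\in L^1(\mu)$; this is
known, see \cite{Liu,Pi06}. By invariance, $\mu(E)\le\mu(f(E))$ for compact $E$.
With Sard's theorem, this shows that the critical set is $\mu$-null. Applied to
small sets off the critical set, it shows that the density $h$ of $\mu$
satisfies $h\le(h\circ f)\,|\det Df|$ almost everywhere. Thus $u=\log h$
satisfies, $\mu$-almost everywhere,
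\[
u-u\circ f\le\log|\det Df|\le C
\]
for some constant $C\ge0$. If $u_k$ is the truncation of $u$ to $[-k,k]$, then
$C-u_k+u_k\circ f$ is non-negative and has integral $C$. By Fatou's lemma
$u-u\circ f$ is integrable, and hence so is $\log|\det Df|$. The first assertion
follows, because $\|Df\|$ is bounded and
$|\det Df|\,\|Df\|^{1-d}\le\|Df^{-1}\|^{-1}\le\|Df\|$.

Since $g$ is $C^2$, the function $J$ and the least singular value
$m=\|Dg^{-1}\|^{-1}$ of $Dg$ are $H$-Lipschitz on $M$ for some $H\ge1$. Put
$s=\min\{1,J,m\}/(2H)$. Then $\log s\in L^1(\mu)$ by the chain rule. On
$B(x,s(x))$ both $J$ and $m$ are at least $Hs(x)$, so their logarithms are
$1/s(x)$-Lipschitz.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.branches}]
We use the theorems of Oseledets and Kingman \cite{Vi} in the following form: if
$\mu$ is ergodic and $\log\|Df^{\pm1}\|\in L^1(\mu)$, then
$\frac1N\int\log\|(Df^N)^{-1}\|\,d\mu$ converges to minus the least Lyapunov
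exponent. That exponent is positive by \eqref{e.exp}. So we may fix $N$ such that
\[
L=e\,\|Dg^{-1}\|\qquad\text{satisfies}\qquad\int\log(8L)\,d\mu<0.
\]
The maximal ergodic theorem \cite{Wa} says that an integrable function has
non-negative integral over the set where one of its Birkhoff sums is positive.
For $T^{-1}$ and the function $\log(8L(x_{-1}))$, this set therefore does not
have full measure. Next, $\sum_n\mu\{s<2^{-n}\}<\infty$ because
$\log s\in L^1(\mu)$. By the Borel-Cantelli lemma,
$\inf_{n\ge1}2^ns(x_{-n})>0$ almost everywhere. Hence, for small $\delta>0$, the
set $Z$ of those $\hat x$ with
\begin{equation}\label{e.Z}
L(x_{-1})\cdots L(x_{-n})\le8^{-n}
\quad\text{and}\quad s(x_{-n})\ge2^{-n}\delta
\qquad\text{for all }n\ge1
\end{equation}
has positive measure. We take $\delta$ below the convexity radius of $M$.

Fix $\hat x\in Z$. We construct $\phi_n$ inductively, with
$\|D\phi_n\|\le L(x_{-1})\cdots L(x_{-n})$. On the ball
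$B_n=B(x_{-n},s(x_{-n}))$ we have $\|Dg^{-1}\|\le L(x_{-n})$, by
Lemma~\ref{l.radius}. Given $y\in B(x_0,\delta)$, let $\gamma$ be the minimizing
geodesic from $x_0$ to $y$, and lift the path $\phi_{n-1}\circ\gamma$ through
$g|B_n$, starting at $x_{-n}$. As long as the lift exists, its length is at most
$8^{-n}\delta\le s(x_{-n})/4$, by \eqref{e.Z}. It thus stays in a compact subset
of $B_n$ and extends to the whole path. Let $\phi_n(y)$ be its endpoint.

Lifts through a local diffeomorphism depend continuously on the path, so
$\phi_n$ is continuous. Locally it is therefore $\phi_{n-1}$ followed by an
inverse of $g|B_n$. This gives (a) and the bound on $\|D\phi_n\|$. As
$B(x_0,\delta)$ is convex, $\phi_n$ is $8^{-n}$-Lipschitz. As it takes values in
$B_n$, the function $\log J\circ\phi_n$ has Lipschitz constant at most
$8^{-n}/s(x_{-n})\le4^{-n}\delta^{-1}$.
\end{proof}

\section{Choice of the inducing ball}\label{s.ball}

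Fix $N$, $\delta$ and $Z$ as in Proposition~\ref{p.branches}.

\begin{Definition}
Let $\Delta$ be an open ball. A \emph{branch of order} $n\ge0$ is the last term
of a sequence $\phi_0=\id,\phi_1,\dots,\phi_n$ of $C^2$ maps from $\Delta$ to
$M$ such that each $\phi_j$ with $1\le j\le n$ satisfies (a) and (b), with $j$
in place of $n$, and
\begin{enumerate}
\item[(c)] $\phi_j(\Delta)\cap\partial\Delta=\emptyset$.
\end{enumerate}
\end{Definition}

A branch of order $n$ is a diffeomorphism onto an open set, with inverse $g^n$.
Let $W_n$ be the union of the images of all branches of order $n$. This set is
open, and $W_0=\Delta$. Define
\[
\Lambda=\{\hat x\in\hat M:\ x_{-n}\in W_n\text{ for all }n\ge0\}.
\]

\begin{Proposition}\label{p.ball}
There is a ball $\Delta$ for which $\hat\mu(\Lambda)>0$.
\end{Proposition}

\begin{proof}
Let $r=\delta/3$, and choose $p\in M$ such that
$Z'=\{\hat x\in Z:x_0\in B(p,r)\}$ has positive measure. For $\hat x\in Z'$ and
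$t\in(r,2r)$, consider the condition
\begin{equation}\label{e.t}
|\dist(x_{-n},p)-t|\ge8^{-n}\delta\qquad\text{for all }n\ge1.
\end{equation}
For fixed $\hat x$, the values of $t$ that violate it have total length at most
$\sum_{n\ge1}2\cdot8^{-n}\delta=6r/7<r$. By Fubini's theorem, there is
$t\in(r,2r)$ such that \eqref{e.t} holds on a positive measure subset of $Z'$.
Put $\Delta=B(p,t)$.

For $\hat x$ in that subset we have $x_0\in\Delta\subset B(x_0,\delta)$. The
maps of Proposition~\ref{p.branches} satisfy
$\phi_n(\Delta)\subset B(x_{-n},8^{-n}\delta)$ for $n\ge1$, and this ball misses
$\partial\Delta$ by \eqref{e.t}. So each $\phi_n|\Delta$ is a branch, and
$x_{-n}=\phi_n(x_0)\in W_n$. Thus $\hat x\in\Lambda$.
\end{proof}

\section{Markov structure and inducing times}\label{s.markov}

Fix $\Delta$ as in Proposition~\ref{p.ball}. For $x\in\Delta$ set
\[
\tau(x)=\inf\{n\ge1:x\in W_n\},\qquad R=N\tau,\qquad
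F=g^{\tau}=f^R\ \text{ on }\{\tau<\infty\}.
\]
We show that $F$ is a GMY induced map with integrable inducing time.

\subsection{The partition}

\begin{Lemma}\label{l.rules}
Let $\phi$ and $\psi$ be branches of orders $n$ and $m$.
\begin{enumerate}
\item For $0\le j\le n$, the map $g^j\circ\phi$ is a branch of order $n-j$.
\item If $\psi(\Delta)$ meets $\Delta$, then $\psi(\Delta)\subset\Delta$ and
$\phi\circ\psi$ is a branch of order $n+m$.
\item If $n=m$ and $\phi(\Delta)$ meets $\psi(\Delta)$, then $\phi=\psi$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Item (1) holds by definition. In (2), the set $\psi(\Delta)$ is connected and
misses $\partial\Delta$, so it lies in $\Delta$. The sequence
$\psi_0,\dots,\psi_m,\phi_1\circ\psi,\dots,\phi_n\circ\psi$ inherits (a) and
(c). It satisfies (b) because $\psi$ is $8^{-m}$-Lipschitz and
$8^{-m}\le4^{-m}$. In (3), if $\phi(y)=\psi(z)$, then applying $g^n$ gives
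$y=z$. The set where $\phi=\psi$ is thus non-empty and closed in $\Delta$. It is
also open, since $g^n$ is locally injective on $\phi(\Delta)$, so it is all of
$\Delta$.
\end{proof}

\begin{Lemma}\label{l.partition}
The set $\{\tau<\infty\}$ is the union of a family $\cp$ of disjoint open sets.
On each $U\in\cp$ the function $\tau$ is constant, and $F|U$ is the inverse of a
branch of order $\tau|U$.
\end{Lemma}

\begin{proof}
Let $\tau(x)=n$, and let $\phi$ be a branch of order $n$ whose image $U$
contains $x$. Then $U\subset\Delta$ by item (2) of Lemma~\ref{l.rules}, and
$\tau\le n$ on $U$. Suppose that some $y\in U$ lies in the image of a branch
$\psi$ of order $m$, with $1\le m<n$. The image of the branch $g^m\circ\phi$
contains $g^m(y)\in\Delta$. So $\psi\circ g^m\circ\phi$ is a branch of order
$n$, and its image contains $y$. By (3) it equals $\phi$. Hence
$x\in\psi(\Delta)$, which contradicts $\tau(x)=n$. Thus $\tau=n$ on $U$. By (3),
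any two such sets $U$ are equal or disjoint.
\end{proof}

\subsection{Expansion and distortion}

Let $\phi$ be a branch of order $n\ge1$. By (b), $\|D\phi\|\le1/8$ and the
function
\[
\log|\det Dg^n|\circ\phi=\sum_{j=1}^n\log J\circ\phi_j
\]
is $\delta^{-1}$-Lipschitz. So $F$ satisfies the two inequalities of
Definition~\ref{d.gmy}, with $\kappa=1/2$ and $K=\delta^{-1}$. Changing
variables, and using $\leb(\Delta)\le1$, we also get
\begin{equation}\label{e.dist}
\leb(\phi(E))\ge c\,\leb(\phi(\Delta))\leb(E)
\quad\text{for Borel }E\subset\Delta,\qquad c=e^{-K\diam\Delta}.
\end{equation}

\subsection{The invariant measure}

Let $\nu$ be the image of $\hat\mu|\Lambda$ under $\hat x\mapsto x_0$. It is a
non-zero measure on $\Delta$, and $\nu\le\mu$.

\begin{Lemma}\label{l.kac}
The measure $\nu$ is $F$-invariant, and $\int\tau\,d\nu\le1$.
\end{Lemma}

\begin{proof}
We claim that, for $\hat x\in\Lambda$ and $n\ge1$,
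\[
T^n\hat x\in\Lambda\iff x_0\in W_n.
\]
The left side says that $x_{n-k}\in W_k$ for all $k\ge0$, and the right side is
the case $k=n$. Conversely, let $x_0\in\phi(\Delta)$, with $\phi$ of order $n$.
The cases $k\le n$ follow from item (1) of Lemma~\ref{l.rules}. If $k=n+m$, then
$x_{-m}=\psi(x_0)$ for a branch $\psi$ of order $m$, because $\hat x\in\Lambda$.
By item (2), $\psi\circ\phi$ is a branch of order $k$, and its image contains
$x_{-m}=x_{n-k}$. This proves the claim.

So $\tau(x_0)$ is the first return time of $\hat x$ to $\Lambda$, and the first
return map projects to $F$. For an invertible probability preserving map, the
first return map to a set preserves the restricted measure, and the integral of
the return time over the set is at most $1$ (Kac's lemma). Both assertions
follow.
\end{proof}

\subsection{Full measure and integrability of the inducing time}

\begin{Lemma}\label{l.density}
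For every Borel set $E\subset\Delta$ we have $\nu(E)\ge c\,\nu(\Delta)\leb(E)$.
\end{Lemma}

\begin{proof}
Let $\cp_k$ consist of the images of the $k$-fold compositions of the branches
$(F|U)^{-1}$, $U\in\cp$. These sets are disjoint and have diameter at most
$8^{-k}\diam\Delta$. Their union is the domain of $F^k$, which carries $\nu$ by
Lemma~\ref{l.kac}. Since $\nu\le\mu$, the measure $\nu$ has a density $h$ with
respect to $\leb$. Its averages
\[
h_k=\sum_{V\in\cp_k}\frac{\nu(V)}{\leb(V)}\,1_V
\]
converge to $h$ in $L^1(\leb)$. Indeed, $h$ vanishes almost everywhere outside
$\bigcup\cp_k$, averaging does not increase $L^1$ norms, and $h$ can be
approximated in $L^1$ by uniformly continuous functions. On each $V\in\cp_k$ the
map $F^k$ is the inverse of a branch. So invariance and \eqref{e.dist} give
\begin{align*}
\nu(E)=\int_{F^{-k}(E)}h\,d\leb
&\ge\sum_{V\in\cp_k}\nu(V)\,\frac{\leb(V\cap F^{-k}(E))}{\leb(V)}-\|h-h_k\|_1\\
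&\ge c\,\nu(\Delta)\leb(E)-\|h-h_k\|_1.
\end{align*}
Now let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t.1}--\ref{t.5}]
By Lemmas~\ref{l.kac} and~\ref{l.density},
\[
\int_\Delta R\,d\leb\le\frac{N}{c\,\nu(\Delta)}\int\tau\,d\nu<\infty.
\]
In particular $\tau$ is finite Lebesgue almost everywhere, so $\cp$ covers
$\Delta$ up to a null set. Thus $F$ is a GMY structure for $f$. Together with
Subsection~\ref{s.easy}, this proves Theorems~\ref{t.1}--\ref{t.4}. Since
$\nu\le\mu$, the projection \eqref{e.lift} of $\nu/\nu(\Delta)$ is an
$f$-invariant probability that is absolutely continuous with respect to $\mu$.
It equals $\mu$ by ergodicity, and Theorem~\ref{t.5} follows.
\end{proof}

\section{An example with an infinite exponent}\label{s.example}

We now show that the hypothesis on $\log\|Df\|$ cannot be removed from
Theorem~\ref{t.3}. As everywhere above, (C1$'$) is imposed for $n\ge1$, with
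$\cc_n$ the exceptional set of $f^n$. (Taken literally, the definition in
\cite{ADL} also imposes it for $n=0$. That forces $\cc=\emptyset$, the case of
Theorem~\ref{t.1}.)

\begin{Proposition}
There is a map of $\mathbb T^2$ with a non-degenerate singular set for which
$\leb$ is an ergodic regularly expanding acip, but which has no GMY structure.
\end{Proposition}

\begin{proof}
For each $k\ge0$, cut $[2^{-k-1},2^{-k}]$ into intervals of length $2^{-4^k}$.
Let $S\subset\mathbb T=\mathbb R/\mathbb Z$ be the closed countable set of all
endpoints, and let $\cc=S\times\mathbb T$. On $\cc$ put $f(x,y)=(2x,y)$. For $x$
in a component $(a,b)$ of $\mathbb T\setminus S$, put
\[
q(x)=\frac1{b-a}\in\mathbb N,\qquad
f(x,y)=\Bigl(2x,\ q(x)y+\log\frac{x-a}{b-x}\Bigr).
\]
Then
\[
Df=\begin{pmatrix}2&0\\u&q\end{pmatrix},\qquad
u(x)=\frac1{x-a}+\frac1{b-x}.
\]

\emph{The singular set.} The distance from $(x,y)$ to $\cc_n$ is
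$\rho_n(x)=\min_{0\le i<n}2^{-i}\rho_1(2^ix)$. We have
$2\le q\le1/\rho_1\le u\le2/\rho_1$ and $|u'|\le u/\rho_1$. The matrix $Df^n$ is
lower triangular, with locally constant diagonal entries $2^n$ and
$q_n(x)=\prod_{i<n}q(2^ix)\ge2^n$. Its remaining entry is
$u_n(x)=\sum_{i<n}a_i(x)u(2^ix)$, with locally constant $a_i\ge2^i$. Hence
\[
1/\rho_n\le u_n\le\|Df^n\|\le(4/\rho_n)^n
\qquad\text{and}\qquad|u_n'|\le u_n/\rho_n.
\]
This gives (C1$'$). It also gives (C2) and (C3), because $\det Df^n$ is locally
constant and $\|A^{-1}\|=\|A\|/|\det A|$ for $2\times2$ matrices.

\emph{The measure.} The map $f$ preserves $\leb$. An invariant function has
period $1/q_n(x)$ in $y$ for every $n$, so it depends only on $x$. It is then
constant, by ergodicity of the doubling map. The triangular form of $Df^n$ gives
\eqref{e.exp}. Moreover
\[
\frac12\le\|Df^{-1}\|\le1+\frac uq=1+\frac1{t(1-t)},
\qquad t=\frac{x-a}{b-a}.
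\]
As $t$ is uniformly distributed in $(0,1)$, the function $\log\|Df^{-1}\|$ is
integrable.

\emph{There is no GMY structure.} Suppose that $F:\Delta\to\Delta$ is one, with
$\nu$ and $R_j$ as in Subsection~\ref{s.easy}. For almost every
$z=(x,y)\in\Delta$, the times $n=R_j(z)$, $j\ge1$, have density
$1/\int R\,d\nu>0$ in $\mathbb N$. At such a time, $f^n$ maps a neighborhood $V$
of $z$ diffeomorphically onto $\Delta$. The set $V$ misses $\cc_n$, since
$\|Df^n\|\ge1/\rho_n$. Let $\ell$ be the length of the projection of $\Delta$ to
the first coordinate. For $1\le i\le n$, the projection of $f^{n-i}(V)$ is then
an arc that contains $2^{n-i}x$, misses $S$, and has length at least
$2^{-i}\ell$.

Take $k$ so large that $2^{-3^k}\ell>2^{-4^k}$. If $n\ge3^k$, it follows that
$2^{n-i}x\notin[0,2^{-k}]$ for $1\le i\le3^k$. So the block of $3^k$ binary
digits of $x$ ending at place $n$ contains no run of $k$ zeros. For almost every
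$x$, the places $n$ with this property have density at most
$(1-2^{-k})^{\lfloor3^k/k\rfloor}$. This tends to $0$ as $k\to\infty$, which is
a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al00} J. F. Alves, \emph{SRB measures for non-hyperbolic systems with
multidimensional expansion}, Ann. Sci. \'Ecole Norm. Sup. 33 (2000), 1--32.

\bibitem{Al20} J. F. Alves, \emph{Nonuniformly hyperbolic attractors}, Springer,
2020.

\bibitem{ABV} J. F. Alves, C. Bonatti, M. Viana, \emph{SRB measures for
partially hyperbolic systems whose central direction is mostly expanding},
Invent. Math. 140 (2000), 351--398.

\bibitem{ADL} J. F. Alves, C. L. Dias, S. Luzzatto, \emph{Geometry of expanding
absolutely continuous invariant measures and the liftability problem}, Ann.
Inst. H. Poincar\'e Anal. Non Lin\'eaire 30 (2013), 101--120. Numbering refers
to arXiv:0910.2547.

\bibitem{Br} H. Bruin, \emph{Induced maps, Markov extensions and invariant
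measures in one-dimensional dynamics}, Comm. Math. Phys. 168 (1995), 571--580.

\bibitem{CS} P. L. Capett-Figueras, F. J. S\'anchez-Salas, \emph{Yet another
induction scheme for non-uniformly expanding transformations},
arXiv:1702.08878.

\bibitem{Do12} N. Dobbs, \emph{Measures with positive Lyapunov exponent and
conformal measures in rational dynamics}, Trans. Amer. Math. Soc. 364 (2012),
2803--2824.

\bibitem{Do14} N. Dobbs, \emph{On cusps and flat tops}, Ann. Inst. Fourier 64
(2014), 571--605.

\bibitem{Le} F. Ledrappier, \emph{Some properties of absolutely continuous
invariant measures on an interval}, Ergodic Theory Dynam. Systems 1 (1981),
77--93.

\bibitem{Liu} P.-D. Liu, \emph{Pesin's entropy formula for endomorphisms},
Nagoya Math. J. 150 (1998), 197--209.

\bibitem{Pi06} V. Pinheiro, \emph{Sinai-Ruelle-Bowen measures for weakly
expanding maps}, Nonlinearity 19 (2006), 1185--1200.

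\bibitem{Pi11} V. Pinheiro, \emph{Expanding measures}, Ann. Inst. H. Poincar\'e
Anal. Non Lin\'eaire 28 (2011), 889--939.

\bibitem{Pi18} V. Pinheiro, \emph{Lift and synchronization}, arXiv:1808.03375.

\bibitem{Vi} M. Viana, \emph{Lectures on Lyapunov exponents}, Cambridge
University Press, 2014.

\bibitem{Wa} P. Walters, \emph{An introduction to ergodic theory}, Springer,
1982.

\bibitem{Y1} L.-S. Young, \emph{Statistical properties of dynamical systems with
some hyperbolicity}, Ann. of Math. 147 (1998), 585--650.

\bibitem{Y2} L.-S. Young, \emph{Recurrence times and rates of mixing}, Israel J.
Math. 110 (1999), 153--188.

\end{thebibliography}

\end{document}
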